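# The exact order of the top Chern class of the Hodge bundle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ekedahl and van der Geer asked for the order of the torsion class $\lambda_g$ in the integral Chow ring of $\mathcal A_g$. We determine it for every $g$ and every ground field. Let $n_g$ be the denominator of $B_{2g}/4g$. For $g\ge2$ the order is $n_g$, except in characteristic $2$, where it is $n_g/2$. The order is also $n_g$ over $\mathbf Z$ and in $H^{2g}(\mathrm{Sp}_{2g}(\mathbf Z),\mathbf Z)$. Along the way we prove that an isogeny of abelian schemes induces an isomorphism of Chow groups as soon as its degree is inverted.

## 1. Introduction

Let $\mathcal A_g$ be the moduli stack over $\mathbf Z$ of principally polarized abelian varieties of dimension $g$. Let $\mathbb E$ be the Hodge bundle and $\lambda_i=c_i(\mathbb E)$. On $\mathcal A_1$ the class $\lambda_1$ has order $12$ [Mu1, FO]. Van der Geer [vdG] proved that $\lambda_g$ is torsion for every $g$, and Ekedahl and van der Geer [EvdG1] asked for its order.

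Let $n_g$ be the denominator of $B_{2g}/4g$, where $B_{2g}$ is the Bernoulli number. Thus $n_1,\dots,n_4=24,240,504,480$. By von Staudt's theorems, for $\ell$ an odd prime,

$$
v_2(n_g)=3+v_2(g),\qquad 
v_\ell(n_g)=\begin{cases}1+v_\ell(g)&\text{if }\ell-1\mid 2g,\\ 0&\text{otherwise.}\end{cases}\tag{1}
$$

### Previous results

The best general bounds are those of [EvdG1].

- Over any field, the order of $\lambda_g$ divides $(g-1)!\,n_g$. The authors note that their method does not give this bound over $\mathbf Z$.
- The order is divisible by $n_g/2$ in characteristic $0$, and by the prime-to-$p$ part of $n_g/2$ in characteristic $p$.

More precise information has come only from computing the whole Chow ring. This was done for $\mathcal A_2\cong\mathcal M_2^{\rm ct}$ by Helfer, Jovinelly, Larson, Tenie and Wang [HJLTW]. It was done very recently for $\mathcal A_3$ over $\mathbf C$ by Bishop [Bi], who finds that $\lambda_3$ has order $504$. To our knowledge, the order was not known for any $g\ge4$ over any field.

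### New results

**Theorem A.** *Let $g\ge 2$.*

1. *For a field $k$, the order of $\lambda_g$ in $\mathrm{CH}^g(\mathcal A_{g,k})$ is $n_g$ if $\operatorname{char}k\neq2$, and $n_g/2$ if $\operatorname{char}k=2$.*
2. *Over $\mathbf Z$, the order of $\lambda_g$ in $\mathrm{CH}^g(\mathcal A_g)$ is $n_g$.*
3. *The order of $\lambda_g$ in $H^{2g}(\mathcal A_{g,\mathbf C},\mathbf Z)=H^{2g}(\mathrm{Sp}_{2g}(\mathbf Z),\mathbf Z)$ is $n_g$. The Euler class in $H^{2g}(\mathrm{SL}_{2g}(\mathbf Z),\mathbf Z)$ also has order $n_g$.*

The proof does not use [HJLTW] or [Bi]. The upper bounds come from two results on arbitrary abelian schemes. In both, $S$ is a separated scheme of finite type over a field or over $\mathbf Z$.

**Theorem B.** *Let $f\colon A\to A'$ be an isogeny of degree $d$ between abelian schemes over $S$. Then $f^*f_*=d$ on $\mathrm{CH}_*(A)[1/d]$. Hence $f^*$ and $f_*$ become isomorphisms after inverting $d$.*

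**Theorem C.** *Let $A/S$ be an abelian scheme of relative dimension $g\ge1$ with Hodge bundle $\mathbb E$, and let $\alpha\in\mathrm{CH}_*(S)$. Then $c_g(\mathbb E)\cap\alpha$ is killed by $n_g$. If $S$ has characteristic $2$, it is killed by $n_g/2$.*

Theorem B is classical with rational coefficients. Totaro proved it for Chow groups with finite coefficients over an algebraically closed field [To, Lemma 3.2]. The integral Fourier theory of [HHLMMM] applies over a smooth base, but requires inverting $(2g+\dim S+1)!$.

### Method

The factor $(g-1)!$ in [EvdG1] is a Riemann–Roch denominator. We avoid it by following the strategy of A. and J. Navarro Garmendia [NN]. They start from an identity for each Adams operation $\psi^a$ in which only $a$ is inverted, however large the auxiliary varieties in its proof may be. They then separate weights by using many $a$ at once [NN, Lemma 4.2].

Here multiplication by $a$ on the abelian scheme replaces $\psi^a$, and the weights to be separated are $0$ and $2g$. In singular cohomology this is Sullivan's argument for the Euler class [Su], where the required identity follows from the Leray spectral sequence. In Chow groups the required identity is Theorem B. We prove it using auxiliary curves of uncontrolled genus, which affect only the power of $a$.

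For the lower bound, we write a vanishing multiple $m\lambda_g$ as a class supported on the boundary. That class has degree $m|B_{2g}|/2g$ on the abelian varieties in the boundary. Two modular curves then show that this degree is even when the characteristic is not $2$.

**Conventions.** Chow groups of schemes are those of [Fu], including §20.1 over $\mathbf Z$. Chow groups of stacks are those of [Kr]; see also [EvdG1, §2]. For quotient stacks they agree with those of [EdG].

## 2. Integral nilpotence of zero-cycles

Write $*$ for the Pontryagin product on an abelian variety. Over an algebraically closed field, the next statement goes back to Bloch [Bl]. Symmetric powers of curves were used to prove nilpotence with rational coefficients by Voevodsky [Voe] and Voisin [Voi]. Operators like those below appear in work of Moonen and Polishchuk [MP].

**Proposition 2.1.** *Let $A$ be an abelian variety over a field $K$. Let $z$ be a zero-cycle of degree $0$ supported on points whose residue fields are separable over $K$. Then $z^{*n}=0$ in $\mathrm{CH}_0(A)$ for some $n$.*

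*Proof.* We may assume $\dim A\geq1$. The map $\mathrm{CH}_0(A)\to\mathrm{CH}_0(A_{K(t)})$ is injective by specialization, so we may also assume that $K$ is infinite.

The reduced subscheme $\{0\}\cup\operatorname{Supp}z$ is étale over $K$. Apply Bertini's theorem to hypersurfaces of large degree containing it. This gives a smooth, projective, geometrically connected curve $C\subset A$ containing $0$ and $\operatorname{Supp}z$. Let $\gamma\geq1$ be its genus and put $n=2\gamma$.

Write $C^{(j)}$ for the $j$-th symmetric power. For $0\le j\le n$, the quotient map $q\colon C^n\to C^{(n)}$ factors as

$$
C^n\xrightarrow{\ r_j\ }C^{(j)}\times C^{(n-j)}\xrightarrow{\ s_j\ }C^{(n)}.
$$

Both maps are finite and flat. Let $u_j\colon C^{(j)}\times C^{(n-j)}\to A$ send a pair of divisors to the sum in $A$ of the points of the first divisor. Define a map on groups of zero-cycles by

$$
\Phi=\sum_{j=0}^n(-1)^{n-j}u_{j*}s_j^*\colon Z_0(C^{(n)})\longrightarrow Z_0(A).
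$$

It respects rational equivalence and commutes with extension of the ground field.

We compute $\Phi$ over $\overline K$. Let $x=(x_1,\dots,x_n)\in C^n(\overline K)$. The cycle $q^*[q(x)]$ is $S_n$-invariant, has degree $n!$, and is supported on the orbit of $x$. It therefore equals $\sum_{\sigma\in S_n}[\sigma x]$. Since $r_{j*}q^*=j!\,(n-j)!\,s_j^*$ and groups of cycles are torsion-free, we get

$$
u_{j*}s_j^*[q(x)]=\sum_{I\subset\{1,\dots,n\},\ |I|=j}\Bigl[\sum_{i\in I}x_i\Bigr].
$$

Hence, as cycles,

$$
\Phi[q(x)]=([x_1]-[0])*\cdots*([x_n]-[0]).\tag{2}
$$

The map $Z_0(A)\to Z_0(A_{\overline K})$ is injective, so (2) has two consequences over $K$.

- (a) Since $\deg z=0$, multilinearity gives $\Phi\bigl(q_*(z\times\dots\times z)\bigr)=z^{*n}$.
- (b) Let $\iota\colon C^{(n-1)}\to C^{(n)}$ be the map that adds the point $0$ to a divisor. Then $\Phi\iota_*=0$.

The curve $C$ has the rational point $0$, and $n-1\ge2\gamma-1$. So the Abel–Jacobi maps based at $0$ make $C^{(n-1)}$ and $C^{(n)}$ projectivizations of vector bundles over the Jacobian of $C$. Both maps induce isomorphisms on $\mathrm{CH}_0$, and they are compatible with $\iota$. Thus $\iota_*$ is an isomorphism on $\mathrm{CH}_0$.

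By (b), $\Phi$ induces the zero map on $\mathrm{CH}_0(C^{(n)})$. By (a), $z^{*n}=0$ in $\mathrm{CH}_0(A)$. ∎

## 3. Proof of Theorem B

Since $f$ is finite and flat of degree $d$, we have $f_*f^*=d$. So only the identity $f^*f_*=d$ needs proof.

**The case $S=\operatorname{Spec}K$.** Let $G=\ker f$. The isomorphism $A\times_{A'}A\cong G\times A$ and flat base change [Fu, Prop. 1.7] give

$$
f^*f_*\alpha=[G]*\alpha .
$$

It therefore suffices to show that $z=[G]-d[0]$ is killed by a power of $d$.

Addition $G\times G\to G$ is finite and flat of degree $d$, so $[G]*[G]=d[G]$. Hence $z*z=-dz$, and

$$
z^{*n}=(-d)^{n-1}z\qquad(n\geq 1).
$$

If $\operatorname{char}K\nmid d$, then $G$ is étale and Proposition 2.1 finishes the proof.

If $p=\operatorname{char}K$ divides $d$, apply Proposition 2.1 over the perfect closure of $K$. The resulting relation $d^{n-1}z=0$ holds over some finite purely inseparable extension. Pushing forward to $K$ multiplies it by a power of $p$, and $p\mid d$.

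**The general case.** The operator $\Pi=1-d^{-1}f^*f_*$ on $\mathrm{CH}_*(A)[1/d]$ is idempotent, because $f_*f^*=d$. It commutes with push-forward from closed subschemes of $S$ and with restriction to generic fibres.

We prove $\Pi=0$ by noetherian induction on $S$, which we may assume reduced. Let $\alpha\in\mathrm{CH}_*(A)[1/d]$. By the first case, $\Pi\alpha$ vanishes on the fibre over a generic point of $S$. It therefore vanishes over a non-empty open subset of $S$.

By the localization sequence, $\Pi\alpha=j_*\beta$ for some class $\beta$, where $j\colon A_Z\to A$ is the inclusion over a closed subscheme $Z\subsetneq S$. The induction hypothesis gives $\Pi\beta=0$. Thus

$$
\Pi\alpha=\Pi^2\alpha=j_*\Pi\beta=0.\qquad∎
$$

## 4. Separating the weights

The following lemma is the counterpart of [NN, Lemma 4.2] in which the small primes are retained.

**Lemma 4.1.** *Let $x$ be an element of an abelian group. Suppose that for every integer $a\ge2$, the element $(a^{2g}-1)x$ is killed by a power of $a$. Then $n_gx=0$.*

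*Proof.* Taking $a=2$ shows that $x$ has finite order. Let $\ell^r$ be a prime power dividing this order. Then $a^{2g}\equiv1\pmod{\ell^r}$ for every $a$ prime to $\ell$. So the exponent of $(\mathbf Z/\ell^r)^\times$ divides $2g$. By (1), this means that $\ell^r\mid n_g$. ∎

*Proof of Theorem C.* Let $e\colon S\to A$ be the zero section and put $u=e_*\alpha$. The normal bundle of $e$ is $\mathbb E^\vee$, so

$$
e^!u=(-1)^gc_g(\mathbb E)\cap\alpha .
$$

Multiplication by $a$ has degree $a^{2g}$, and $[a]\circ e=e$. Thus $[a]_*u=u$, and Theorem B gives

$$
[a]^*u=a^{2g}u\quad\text{in }\mathrm{CH}_*(A)[1/a].\tag{3}
$$

The morphism $[a]$ is flat and a local complete intersection, so $e^![a]^*=e^!$ by [Fu, Prop. 6.6]. Applying $e^!$ to (3) gives

$$
(a^{2g}-1)\,c_g(\mathbb E)\cap\alpha=0\quad\text{in }\mathrm{CH}_*(S)[1/a].
$$

Lemma 4.1 proves the first assertion.

For the second assertion we use the following observation.

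> If an abelian scheme has a section $x$ that is killed by $3$ and disjoint from $e$, then $c_g(\mathbb E)\cap\alpha$ is killed by a power of $3$.

Indeed, $[3]_*x_*\alpha=[3]_*e_*\alpha$. By Theorem B, $x_*\alpha=e_*\alpha$ after inverting $3$. Since $e^!x_*\alpha=0$, the observation follows.

Now let $S$ have characteristic $2$. The group $\{\pm1\}$ acts freely on the finite étale $S$-scheme $P=A[3]\setminus e(S)$. The quotient $\nu\colon T\to S$ is finite étale of degree $(3^{2g}-1)/2$. Form the quadratic twist

$$
A^{\rm tw}=(A\times_SP)/\{\pm1\}\longrightarrow T,
$$

using the diagonal action. It is an abelian scheme [FC, I.1.9]. The diagonal $P\to A\times_SP$ descends to a section of $A^{\rm tw}$ that is killed by $3$ and is nowhere zero.

The automorphism $[-1]$ acts on $\mathbb E$ by the scalar $-1$, which equals $1$ in characteristic $2$. So the Hodge bundle of $A^{\rm tw}$ is $\nu^*\mathbb E$. Apply the observation to $A^{\rm tw}$ and $\nu^*\alpha$, and push forward to $S$. For some $r$ we obtain

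$$
3^r\,\frac{3^{2g}-1}{2}\,c_g(\mathbb E)\cap\alpha=0 .
$$

Since $v_2(3^{2g}-1)=3+v_2(g)=v_2(n_g)$, this and the first assertion show that $n_g/2$ kills $c_g(\mathbb E)\cap\alpha$. ∎

**Corollary 4.2.** *We have $n_g\lambda_g=0$ in the Chow ring of $\mathcal A_g$ over $\mathbf Z$ and over every field. Over a field of characteristic $2$, we have $(n_g/2)\lambda_g=0$.*

*Proof.* The stack $\mathcal A_g$ is a smooth quotient stack. By [EdG], its Chow group in codimension $g$ is $\mathrm{CH}^g(S)$, where $S$ is an algebraic space that is open in a vector bundle over $\mathcal A_g$ with complement of codimension greater than $g$. The space $S$ is quasi-affine over the coarse moduli scheme, so it is a scheme. Apply Theorem C to $\alpha=[S]$. ∎

## 5. The boundary and the factor $n_g/2$

In Sections 5 and 6, $g\ge2$ and all stacks are over an algebraically closed field $k$. We write $M^j$ for $\mathrm{CH}^j$. If $k=\mathbf C$, we also allow $M^j=H^{2j}(-,\mathbf Z)$; the arguments apply to both theories. Put

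$$
h=g(g-1)/2=\dim\mathcal A_{g-1}.
$$

### Standard facts

Let $\overline{\mathcal A}_g$ be a smooth toroidal compactification. It carries a semi-abelian scheme, and hence an extension of $\mathbb E$. Let $\mathcal A_g'$ be the open substack where the torus rank is at most $1$. Facts (F1)–(F3) below are from [FC, Chs. III–V]; see also [EvdG2, §2].

**(F1)** The boundary $i\colon D=\mathcal A'_g\setminus\mathcal A_g\to\mathcal A'_g$ is a smooth divisor. It classifies extensions of a principally polarized abelian variety $B$ of dimension $g-1$ by a one-dimensional torus. Thus

$$
D=[\mathcal X_{g-1}/\langle\sigma\rangle]\xrightarrow{\ \pi\ }\mathcal A_{g-1},
$$

where $\mathcal X_{g-1}$ is the universal abelian variety. A point $x\in B\cong\operatorname{Ext}(B,\mathbf G_m)$ gives the extension. The involution $\sigma$ is inversion of the torus, and acts by $x\mapsto-x$.

**(F2)** Suppose a principally polarized family over a dense open subset of a smooth curve has semistable reduction of torus rank one at the missing points. Then its classifying map extends uniquely to a map from the curve to $\mathcal A'_g$.

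Over the completed local ring $V$ at a missing point, with fraction field $K$, the family is uniformized as $\widetilde G/y^{\mathbf Z}$. Here $\widetilde G$ is an extension of an abelian scheme by $\mathbf G_m$ over $V$. The missing point maps to the special fibre of $\widetilde G$. The pull-back of $D$ has multiplicity $|v(y)|$ there, where $v$ is the valuation

$$
v\colon\widetilde G(K)/\widetilde G(V)=K^\times/V^\times\cong\mathbf Z .
$$

**(F3)** There is a morphism $\rho\colon\overline{\mathcal A}_g\to A_g^*$ to the minimal compactification. There is also a morphism $\varphi\colon\overline{\mathcal A}_{g-1}\to A_g^*$ onto its boundary, corresponding to the Siegel operator, and $\rho|_D=\varphi\circ\pi$. For some $N>0$, a very ample line bundle $L$ on $A_g^*$ pulls back to $(\det\mathbb E)^{\otimes N}$ under both maps. The complements $\overline{\mathcal A}_g\setminus\mathcal A_g'$ and $\overline{\mathcal A}_{g-1}\setminus\mathcal A_{g-1}$ map into a closed subset $\Sigma\subset A_g^*$ of dimension $(g-1)(g-2)/2<h$.

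**(F4)** Hirzebruch–Mumford proportionality [Mu2, vdG] gives

$$
\int_{\overline{\mathcal A}_g}\lambda_g\lambda_1^h=\frac{|B_{2g}|}{4g}\int_{\overline{\mathcal A}_{g-1}}\lambda_1^h\neq0 .\tag{4}
$$

Since a factor of $2$ matters here, we recall the normalization. Integrals are degrees on stacks, and

$$
\int_{\overline{\mathcal A}_g}\lambda_1\cdots\lambda_g=\prod_{j=1}^g\frac{|B_{2j}|}{4j}.
$$

This is $1/24$ for $g=1$ and $1/5760$ for $g=2$. Integration factors through the ring

$$
R_g=\mathbf Q[\lambda_1,\dots,\lambda_g]/\bigl(c(\mathbb E)c(\mathbb E^\vee)=1\bigr).
$$

In this ring $\lambda_g^2=0$ and $R_g/(\lambda_g)=R_{g-1}$. The degree-$h$ part of $R_{g-1}$ is spanned by $\lambda_1\cdots\lambda_{g-1}$. This gives the equality in (4), and the right side is non-zero by (F3). These numbers do not depend on $k$, because $\overline{\mathcal A}_g$ is smooth and proper over $\mathbf Z$.

### The degree of a boundary class

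Fix a positive integer $m$ with $m\lambda_g=0$ in $M^g(\mathcal A_g)$. By the localization sequence,

$$
m\lambda_g=i_*\xi\quad\text{in }M^g(\mathcal A_g'),\qquad\text{for some }\xi\in M^{g-1}(D).\tag{5}
$$

Let $\delta\in\mathbf Z$ be the degree of the pull-back of $\xi$ to a geometric fibre $B$ of $\mathcal X_{g-1}\to\mathcal A_{g-1}$. It does not depend on $B$, since $\mathcal A_{g-1}$ is connected.

With rational coefficients, one particular choice of $\xi$ is given in [EvdG2]. We need the degree of an arbitrary integral choice.

**Proposition 5.1.** *We have $\delta=m|B_{2g}|/2g$. In particular, $n_g/2$ divides $m$ in every characteristic.*

*Proof.* Choose $h$ sections of $L$ with no common zero on $\Sigma$. By (F3), their common zero locus $W$ in $\overline{\mathcal A}_g$ is proper and lies in $\mathcal A_g'$. Likewise, their common zero locus $W_0$ in $\overline{\mathcal A}_{g-1}$ is proper and lies in $\mathcal A_{g-1}$.

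The localized top Chern classes of the pull-backs of $L^{\oplus h}$ are classes

$$
w\in\mathrm{CH}_g(W)_{\mathbf Q},\qquad w_0\in\mathrm{CH}_0(W_0)_{\mathbf Q}.
$$

Each represents $N^h\lambda_1^h$ on the corresponding compactification. Localized top Chern classes commute with Gysin maps and flat pull-back [Fu, Prop. 14.1]. Since $\rho|_D=\varphi\circ\pi$, we get $i^!w=\pi^*w_0$.

The fibres of $\pi$ are the stacks $[B/\langle\sigma\rangle]$, on which $\xi$ has degree $\delta/2$. Evaluating (5) on $w$ gives

$$
mN^h\int_{\overline{\mathcal A}_g}\lambda_g\lambda_1^h
=\deg(\xi\cap\pi^*w_0)
=\frac\delta2\,N^h\int_{\overline{\mathcal A}_{g-1}}\lambda_1^h .
$$

The formula for $\delta$ now follows from (4). Finally, $\delta$ is an integer and the denominator of $B_{2g}/2g$ is $n_g/2$. ∎

## 6. The last factor of two

We keep $m$, $\xi$ and $\delta$ as in Section 5, and assume $\operatorname{char}k\ne2$.

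**Proposition 6.1.** *The integer $\delta$ is even. Hence $n_g$ divides $m$.*

The second assertion follows from the first, since $\delta/2=m|B_{2g}|/4g$. We prove the first in three steps.

### Step 1. The parity is determined at the points of order at most two

Let $\mathrm B\mu_2$ be the classifying stack, and let $t$ be the first Chern class of the sign character. Since $g\ge2$,

$$
M^{g-1}(\mathrm B\mu_2)=(\mathbf Z/2)\,t^{g-1}.
$$

A point $x\in B[2]$ is fixed by $\sigma$, so it defines a morphism

$$
\mathrm B\mu_2\to[B/\langle\sigma\rangle]\to D .
$$

The generator of $\mu_2$ acts on the corresponding extension by the unique automorphism that is inversion on the torus and the identity on $B$. Write the pull-back of $\xi$ as $\varepsilon(B,x)\,t^{g-1}$, with $\varepsilon(B,x)\in\mathbf Z/2$. We claim that

$$
\delta\equiv\sum_{x\in B[2]}\varepsilon(B,x)\pmod 2.\tag{6}
$$

We prove the corresponding congruence for every class in $M^{g-1}([B/\langle\sigma\rangle])$. The involution acts freely on $U=B\setminus B[2]$, and $M^{g-1}(U/\langle\sigma\rangle)$ is generated by classes of points. By localization, it suffices to check two kinds of classes.

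- The class of a free orbit has degree $2$ on $B$ and restricts to zero at every fixed point.
- The class of a fixed point $x$ has degree $1$ on $B$. It restricts to zero at the other fixed points. At $x$ it restricts to $c_{g-1}(T_xB)=t^{g-1}$, because $\sigma$ acts by $-1$ on $T_xB$.

This proves (6).

The function $\varepsilon$ is constant in any family of pairs $(B,x)$ over a connected smooth scheme $T$. In cohomology this is homotopy invariance. For Chow groups it follows from

$$
\mathrm{CH}^*(T\times\mathrm B\mu_2)=\mathrm{CH}^*(T)[t]/(2t).
$$

The stack of pairs $(B,0)$ is connected. So is the stack of pairs $(B,x)$ with $x$ of exact order $2$: it is the image of the moduli space with symplectic level $4$ structure, which is connected [FC, Ch. IV, §6]. Let $\varepsilon_0$ and $\varepsilon_1$ be the values of $\varepsilon$ on these two stacks. Then (6) becomes

$$
\delta\equiv\varepsilon_0+(2^{2g-2}-1)\varepsilon_1\equiv\varepsilon_0+\varepsilon_1\pmod2 .\tag{7}
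$$

### Step 2. A relation from weighted projective lines

Let $r\in\{2,4\}$. Let $\mathcal C=\mathcal P(2,r)$ be the weighted projective stack with coordinates $a,b$ of weights $2,r$. With $t=c_1(\mathcal O(1))$, we have

$$
M^*(\mathcal C)=\mathbf Z[t]/(2rt^2),\qquad M^g(\mathcal C)=(\mathbf Z/2r)\,t^g .
$$

Suppose $f\colon\mathcal C\to\mathcal A'_g$ has the following properties.

1. The bundle $f^*\mathbb E$ has a trivial direct summand of positive rank.
2. We have $f^*D=\sum_c e_c\,c$, where each $c\cong\mathrm B\mu_2$ is cut out by a form of weight $r$.
3. Each map $c\to D$ is the morphism of Step 1 attached to some pair $(B_c,x_c)$.

By property 1, $f^*\lambda_g=0$. The class $t$ restricts on each $c$ to the class $t$ of Step 1. By the projection formula, the push-forward of $t^{g-1}$ from $c$ to $\mathcal C$ is $rt^g$. Pulling back (5) therefore gives

$$
0=f^*i_*\xi=\Bigl(\sum_ce_c\,\varepsilon(B_c,x_c)\Bigr)\,rt^g .
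$$

The element $rt^g$ has order exactly $2$. Hence

$$
\sum_ce_c\,\varepsilon(B_c,x_c)=0\quad\text{in }\mathbf Z/2.\tag{8}
$$

### Step 3. Two test curves

Both curves carry a family of Weierstrass cubics, with $X$ and $Y$ of weights $2$ and $3$. All fibres are smooth or nodal. The element $-1\in\mathbf G_m$ generates the stabilizer of each cusp and acts on the cubic by $[-1]$.

**The first curve.** On $\mathcal P(2,4)$ consider

$$
E\colon\ Y^2=X(X^2+aX+b),\qquad \Delta=16\,b^2(a^2-4b).
$$

Fix a principally polarized $B$ of dimension $g-1$, and let $f$ classify $B\times E$. By (F2), applied on étale charts, $f$ extends over the cusps.

The cusps $b=0$ and $a^2=4b$ occur in $f^*D$ with the same multiplicities as in $\Delta$, namely $2$ and $1$. At both cusps the fibre is $B\times\mathbf G_m$. The stabilizer inverts $\mathbf G_m$ and acts trivially on $B$. Thus properties 1–3 hold with $x_c=0$, and (8) gives $3\varepsilon_0=0$. So

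$$
\varepsilon_0=0 .
$$

**The second curve.** On $\mathcal P(2,2)$ consider

$$
E\colon\ Y^2=X(X-a)(X-b),\qquad \Delta=16\,a^2b^2(a-b)^2.
$$

Away from the three cusps, the sections $(0,0)$, $(a,0)$ and $(b,0)$ trivialize $E[2]$. Fix an elliptic curve $F$ over $k$ and an isomorphism $\theta\colon E[2]\to F[2]$.

The isomorphism $\theta$ automatically respects the Weil pairings, which take values in $\{\pm1\}$. Its graph is therefore maximal isotropic for twice the product polarization on $E\times F$. So

$$
J=(E\times F)/\operatorname{graph}(\theta)
$$

is principally polarized. Fix a principally polarized $A_0$ of dimension $g-2$, and let $f$ classify $A_0\times J$. Again $f$ extends over the cusps by (F2).

The isogeny $E\times F\to J$ has degree $4$, which is invertible in $k$. Its extension to the semi-abelian models thus induces an isomorphism of Hodge bundles. So $f^*\mathbb E$ has a trivial summand of rank $g-1$, and property 1 holds.

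Now work over the completed local ring $V$ of an étale chart at a cusp. There $E$ is a Tate curve $\mathbf G_m/q^{\mathbf Z}$ with $v(q)=v(\Delta)=2$. Write $q=\varpi^2$ with $v(\varpi)=1$, so that $E[2]=\{\pm1,\pm\varpi\}$. Then $J=\widetilde G/y^{\mathbf Z}$, where

$$
\widetilde G=(\mathbf G_m\times F)\big/\bigl\langle(-1,\theta(-1))\bigr\rangle,\qquad y=(\varpi,\theta(\varpi)).
$$

Since $\theta(-1)\neq0$, the torus $\mathbf G_m$ embeds in $\widetilde G$, with quotient $F'=F/\langle\theta(-1)\rangle$. We read off three facts.

- *The multiplicity is $1$.* The point $(1,\theta(\varpi))$ lies in $\widetilde G(V)$, so $v(y)=v(\varpi)=1$. By (F2), $e_c=1$.
- *The extension class has exact order $2$.* Every character of $\mathbf G_m\times F$ is a power of the first projection. Only the even powers descend to $\widetilde G$. So the extension is not split, but its double is.
- *The stabilizer acts as in Step 1.* It acts by $[-1]$ on $E$ and trivially on $A_0\times F$. It therefore inverts the torus and is the identity on the abelian part $A_0\times F'$.

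Thus properties 2 and 3 hold, with $x_c$ of exact order $2$ at each of the three cusps. Relation (8) gives $3\varepsilon_1=0$. So

$$
\varepsilon_1=0 .
$$

By (7), $\delta$ is even. This proves Proposition 6.1. ∎

## 7. Proof of Theorem A

(1) The order of $\lambda_g$ over $k$ is a multiple of its order over $\overline k$. By Proposition 5.1 it is divisible by $n_g/2$. By Proposition 6.1 it is divisible by $n_g$ if $\operatorname{char}k\neq2$. Corollary 4.2 gives the matching upper bounds.

(2) The order over $\mathbf Z$ divides $n_g$ by Corollary 4.2. It is a multiple of the order over $\mathbf Q$, which is $n_g$.

(3) The cycle class map and Corollary 4.2 show that $n_g$ kills $\lambda_g$ in cohomology. Proposition 6.1, with $M^j=H^{2j}(-,\mathbf Z)$, shows that its order is exactly $n_g$.

As a real vector bundle, $\mathbb E^\vee$ is the flat bundle of the standard representation of $\mathrm{Sp}_{2g}(\mathbf Z)$. So the Euler class of $\mathrm{SL}_{2g}(\mathbf Z)$ restricts to $\pm\lambda_g$, and any integer killing it is a multiple of $n_g$.

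The upper bound for this Euler class is Sullivan's [Su], and we recall the argument. On the universal torus bundle over $B\mathrm{SL}_{2g}(\mathbf Z)$, the map $[a]^*$ is an automorphism of cohomology with coefficients in $\mathbf Z[1/a]$, because it is one on the fibres. Since $[a]_*[a]^*=a^{2g}$, also $[a]^*[a]_*=a^{2g}$. So (3) holds for the class of the zero section. Restricting to that section and applying Lemma 4.1 shows that $n_g$ kills the Euler class. ∎
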